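\documentclass[11pt]{amsart}
\usepackage{mathrsfs,amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand{\cont}{\mathfrak c}
\newcommand{\bb}{\mathfrak b}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sm}{\setminus}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\St}{{\mathscr S}}
\newcommand{\Pa}{{\mathscr P}}
\newcommand{\T}{{\mathscr T}}
\newcommand{\Z}{{\mathscr Z}}
\newcommand{\C}{{\mathscr C}}
\newcommand{\B}{{\mathscr B}}

\title[Orbits on subsets and partitions]{Permutation groups on a countable set with few orbits on subsets and partitions}
\author{Claude}
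\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove in ZFC that every cardinal between $\aleph_0$ and $2^{\aleph_0}$ is the number of orbits of some permutation group on the power set of a countable set. This answers a question of P.~M.~Neumann from 1984, which Shelah and Thomas had answered under Martin's axiom. Three further questions of Neumann's are also settled in ZFC. For every $k\geq 2$ there is a group which is transitive on the partitions into $k$ infinite sets but not on those into $k+1$ infinite sets. There is also a proper transitive subgroup of the symmetric group, even a maximal one, which is transitive both on the partitions into infinitely many infinite sets and on the orderings isomorphic to the rationals.
\end{abstract}

\maketitle

\section{Neumann's problems and the results}

\subsection{Orbits on the power set}

Let $\Omega$ be a countably infinite set, and write $\cont=2^{\aleph_0}$. Every subgroup of the symmetric group $\Sym(\Omega)$ acts on the power set of $\Omega$. Finite sets of different sizes lie in different orbits, so the number of orbits is at least $\aleph_0$, and it is at most $\cont$. These bounds are attained by $\Sym(\Omega)$ and by the trivial group. In 1984, P.~M.~Neumann asked whether all cardinals in between occur as well \cite[Problem 9.39]{Kou}. Shelah and Thomas \cite{ST88} showed that they do if Martin's axiom holds, and the question remained open in ZFC. We show that no additional axiom is needed; all results of this paper are theorems of ZFC.

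\begin{thm}\label{THM:orbits}
Let $\mm$ be a cardinal with $\aleph_0\leq\mm\leq\cont$. Then some subgroup of $\Sym(\Omega)$ which contains all finitary permutations has exactly $\mm$ orbits on the power set of $\Omega$.
\end{thm}

The plan of the proof has a parallel in Pinsker's classification \cite{Pin05} of the maximal clones and monoids above the permutations, which extends work of Heindorf \cite{Hei02}. There, a function with many large fibres is turned by composition into a \emph{generous} one, all of whose nonempty fibres are large. Generous functions which omit few values are then determined up to permutations by one well-ordered invariant, the number of omitted values. We arrange a similar situation for subsets. A set which has infinite intersection with many members of a certain family will contain a copy of the whole space, and we call such sets generous too. Infinite sets will then be determined up to isomorphism by one ordinal. The reader may also compare Hausdorff's analysis of the subsets of $\mathbb Q$, which either contain a copy of $\mathbb Q$ or have a countable rank. Our ranks may have any cardinality up to $\cont$.

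\subsection{Partitions into finitely many sets}

A \emph{moiety} is an infinite subset of $\Omega$ with infinite complement. For $2\leq k\leq\aleph_0$, a \emph{$k$-section} is a partition of $\Omega$ into $k$ infinite classes, and an \emph{ordered $k$-section} is a $k$-section with an enumeration of its classes. Neumann asked whether a group can be transitive on the $k$-sections without being transitive on the $(k+1)$-sections \cite[Problem 9.41]{Kou}. We know of no earlier example in ZFC. Call a permutation group \emph{cofinitary} iff each of its elements except the identity has only finitely many fixed points.

\begin{thm}\label{THM:sections}
Let $2\leq k<\aleph_0$. There exists a free cofinitary subgroup of $\Sym(\Omega)$ which is transitive on the ordered $k$-sections and has $\cont$ orbits on the $(k+1)$-sections.
\end{thm}

Such a group is transitive on the moieties. It is therefore transitive on $\Omega$, since an infinite proper invariant set would contain some moieties but not all.

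\subsection{Infinite partitions and dense orders}

Neumann also asked whether a proper transitive subgroup of $\Sym(\Omega)$ can be transitive on the $\aleph_0$-sections, or on the linear orders on $\Omega$ which are isomorphic to $\mathbb Q$ \cite[Problems 9.41 and 9.42]{Kou}. Corson and Shelah \cite{CS25} constructed such a group assuming Martin's axiom for $\sigma$-centered posets. It turns out that a classical group already has these properties.

Take $\Omega=\omega$, and let $\St$ consist of the permutations which are unions of finitely many increasing partial maps. This is Stoller's example \cite{Sto63} of a proper subgroup which is transitive on the moieties; it contains all finitary permutations. A subgroup of $\Sym(\omega)$ is \emph{closed} iff it is closed under pointwise convergence. It has \emph{no algebraicity} iff for every finite set $F$, all orbits of the pointwise stabilizer of $F$ on $\omega\sm F$ are infinite.

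We can also determine the maximal subgroups above $\St$. A permutation $g$ \emph{contains the pattern} $\pi\in S_n$ iff there are $x_1<\dots<x_n$ such that $g(x_i)<g(x_j)$ exactly when $\pi(i)<\pi(j)$. Let $\Pa$ be the set of those $g\in\Sym(\omega)$ which do not contain all patterns.

\begin{thm}\label{THM:stoller}
\begin{enumerate}
\item If $H\leq\Sym(\omega)$ is closed and has no algebraicity, then $\Sym(\omega)=\St H$.
\item $\Pa$ is a proper subgroup of $\Sym(\omega)$ containing $\St$, and every proper subgroup containing $\St$ is contained in $\Pa$.
\end{enumerate}
\end{thm}

The stabilizer of an ordered $\aleph_0$-section and the automorphism group of an order of type $\mathbb Q$ are closed and have no algebraicity. Hence we obtain

\begin{cor}
The proper subgroup $\St$ and the maximal subgroup $\Pa$ of $\Sym(\omega)$ are transitive on $\omega$, on the ordered $\aleph_0$-sections, and on the linear orders of type $\mathbb Q$.
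\end{cor}

\subsection{Notation}
We write $f[A]$ and $f\inv[A]$ for images and preimages, also when $f$ is a partial map. Maps are composed from right to left. \emph{Almost all} means all but finitely many, and $\subseteq^*$ and $=^*$ denote inclusion and equality up to finitely many elements; for partial maps this refers to their graphs. Two sets are \emph{almost disjoint} iff their intersection is finite. A set $B$ \emph{splits} $A$ iff $A\cap B$ and $A\sm B$ are both infinite. Countable sets may be finite. The three remaining sections are independent of each other.

\section{The proof of Theorem \ref{THM:orbits}}

Our group will be the automorphism group of an ordinal-valued rank on the subsets of $\Omega$. The theorem will follow from Proposition \ref{PROP:sameRank}, which says that infinite sets of equal rank are isomorphic.

\subsection{Ranked sets}

\begin{defn}
A \emph{ranked set} is a countable set $K$ with a map $r$ from the power set of $K$ to the ordinals such that $r(A)=0$ for finite $A$, and $r(A\cup B)=\max(r(A),r(B))$ for all $A,B\subseteq K$. An \emph{embedding} of ranked sets is an injection which preserves the rank of every subset, and an \emph{isomorphism} is a bijective embedding.
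\end{defn}

Subsets of ranked sets are ranked sets. We say that $K$ is the \emph{sum} of countably many pairwise disjoint sets $K_n$ iff it is their union and
$$
r(A)=\sup_n r(A\cap K_n)\quad\text{for all }A\subseteq K.
$$
Every finite partition represents $K$ as a sum, and a sum of sums is a sum. If the summands of one sum are embedded into distinct summands of another, then the union of these embeddings is an embedding.

\begin{lem}\label{LEM:SB}
Two ranked sets which embed into each other are isomorphic.
\end{lem}
\begin{proof}
Let $f:K\to L$ and $g:L\to K$ be embeddings. The usual proof of the Schr\"oder--Bernstein theorem gives a bijection $K\to L$ which agrees with $f$ on some set $A$ and with $g\inv$ on $K\sm A$. It is a union of two embeddings with disjoint domains and disjoint ranges, hence an isomorphism.
\end{proof}

\subsection{Generous sets}

Identify $\Omega$ with the tree of finite binary sequences. A set $A\subseteq\Omega$ \emph{hits} a branch of this tree iff it has infinite intersection with it, and $A$ is \emph{wide} iff it hits uncountably many branches. The branches hit by $A$ form a $G_\delta$ subset of the Cantor space. Since an uncountable $G_\delta$ set contains a perfect set, every wide set hits $\cont$ branches.

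There are $\cont$ wide sets, and $\mm\leq\cont$. By the standard disjoint refinement argument, a recursion of length $\cont$, we can thus choose pairwise distinct branches $b_W$ ($W$ wide) and $c_\beta$ ($\beta<\mm$) such that $W$ hits $b_W$. Fix injections
$$
e_W:\Omega\to W\cap b_W\qquad\text{and}\qquad j_\beta:\Omega\to c_\beta,
$$
and call them \emph{letters}. Distinct letters have almost disjoint ranges.

Let $M$ be the set of finite words in the letters $e_W$, including the empty word; a word also denotes the corresponding composite map. For distinct pairs $(u,\beta)\in M\times\mm$, the maps $uj_\beta$ have almost disjoint ranges. Indeed, neither of two such words is an initial segment of the other, so after a common initial segment they continue with distinct letters.

\begin{defn}
A set $A\subseteq\Omega$ is \emph{generous} iff $u\inv[A]$ is wide for some $u\in M$.
\end{defn}

\begin{lem}\label{LEM:generous}
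\begin{enumerate}
\item The sets which are not generous form a proper ideal containing the finite sets.
\item If $A$ is generous, then $u[\Omega]\subseteq A$ for some $u\in M$.
\item If $A$ is not generous, then $(uj_\beta)\inv[A]$ is infinite for only countably many pairs $(u,\beta)$.
\end{enumerate}
\end{lem}
\begin{proof}
Statement (1) holds for the sets which are not wide, and it carries over by taking preimages. For (2), if $W=u\inv[A]$ is wide, then $ue_W[\Omega]\subseteq A$.

For (3), observe that each set $u\inv[A]$ hits only countably many branches. So for each $u\in M$ there are only countably many letters $a$ such that $(ua)\inv[A]$ is infinite, and there are none if $u\inv[A]$ is finite. The assertion follows by induction on the length of words.
\end{proof}

\subsection{The ranks}

By recursion on $\alpha\leq\mm$ we define, for $A\subseteq\Omega$,
$$
r_\alpha(A)=
\begin{cases}
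\alpha+1&\text{if $A$ is generous,}\\
\sup\{r_\beta((uj_\beta)\inv[A]): u\in M,\ \beta<\alpha\}&\text{otherwise,}
\end{cases}
$$
where $\sup\emptyset=0$. The value in the second case is at most $\alpha$. By induction and Lemma \ref{LEM:generous}~(1), $\Omega_\alpha=(\Omega,r_\alpha)$ is a ranked set.

\begin{lem}\label{LEM:embeddings}
Let $\alpha\leq\mm$.
\begin{enumerate}
\item For $\beta<\alpha$, the map $j_\beta$ embeds $\Omega_\beta$ into $\Omega_\alpha$.
\item Every $u\in M$ embeds $\Omega_\alpha$ into itself.
\item A countable sum of ranked sets which embed into $\Omega_\alpha$ embeds into $\Omega_\alpha$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $B=j_\beta[A]$. Then $B$ is not wide, and its preimage under every letter other than $j_\beta$ is finite. So $B$ is not generous, and the only term in the definition of $r_\alpha(B)$ which can be nonzero is $r_\beta(j_\beta\inv[B])=r_\beta(A)$.

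(2) It suffices to treat $u=e_W$. Let $B=e_W[A]$. Again $B$ is not wide, and its preimage under every letter other than $e_W$ is finite. Hence only words beginning with $e_W$ matter in the definitions of generosity and of $r_\alpha(B)$. Since $(e_Wv)\inv[B]=v\inv[A]$ for every word $v$, we get $r_\alpha(B)=r_\alpha(A)$.

(3) Let $W_n$ be the set of sequences which extend $0^n1$, and put $e_n=e_{W_n}$. The $W_n$ are pairwise disjoint, and each branch intersects at most one of them. Consequently, a set of the form $B=\bigcup_n e_n[A_n]$ hits no branches other than the $b_{W_n}$. So $B$ is not wide, $e_n\inv[B]=A_n$, and the preimage of $B$ under every other letter is finite. It follows that $B$ is generous iff some $A_n$ is, and that $r_\alpha(B)=\sup_n r_\alpha(A_n)$. Thus $\bigcup_n e_n[\Omega]$ is a sum of infinitely many copies of $\Omega_\alpha$, which implies (3).
\end{proof}

\begin{lem}\label{LEM:decomposition}
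Every $A\subseteq\Omega_\alpha$ is a countable sum of singletons and of copies of ranked sets $\Omega_\beta$ with $\beta\leq\alpha$.
\end{lem}
\begin{proof}
We use induction on $\alpha$. If $A$ is generous, then $\Omega_\alpha$ embeds into $A$ by Lemmas \ref{LEM:generous}~(2) and \ref{LEM:embeddings}~(2). So $A$ is isomorphic to $\Omega_\alpha$ by Lemma \ref{LEM:SB}.

Otherwise, use Lemma \ref{LEM:generous}~(3) to list as $h_n=u_nj_{\beta_n}$ those maps $uj_\beta$ with $\beta<\alpha$ under which $A$ has infinite preimage. Each $h_n$ embeds $\Omega_{\beta_n}$ into $\Omega_\alpha$. Set
$$
K_n=(A\cap\ran h_n)\sm\bigcup_{i<n}\ran h_i.
$$
Then $K_n=^*A\cap\ran h_n$, because the ranges are almost disjoint. No $B\subseteq A$ is generous, so for all such $B$ we have
$$
r_\alpha(B)=\sup_n r_{\beta_n}(h_n\inv[B])=\sup_n r_\alpha(B\cap\ran h_n)=\sup_n r_\alpha(B\cap K_n).
$$
Hence $A$ is the sum of the $K_n$ and of the remaining singletons. As $K_n$ is isomorphic to a subset of $\Omega_{\beta_n}$, the induction hypothesis applies to it.
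\end{proof}

\begin{prop}\label{PROP:sameRank}
Infinite subsets of $\Omega_\mm$ of equal rank are isomorphic.
\end{prop}
\begin{proof}
Let $A$ and $B$ be infinite and of rank $\rho$. If $\rho=0$, then any bijection between them is an isomorphism.

Assume $\rho>0$, and decompose both sets as in Lemma \ref{LEM:decomposition}. In either decomposition, $\rho$ is the supremum of the ordinals $\beta+1$ such that a copy of $\Omega_\beta$ occurs. In particular, $B$ has an infinite summand. Moreover, if $\Omega_\beta$ occurs in $A$, then $\beta<\rho$, so some $\Omega_\gamma$ with $\gamma\geq\beta$ occurs in $B$. By Lemma \ref{LEM:embeddings}~(1), we can therefore assign to each summand of $A$ an infinite summand of $B$ into which it embeds.

By Lemma \ref{LEM:embeddings}~(3), the sum of all summands assigned to a given summand of $B$ embeds into the latter. The union of these embeddings embeds $A$ into $B$. By symmetry $B$ embeds into $A$, and Lemma \ref{LEM:SB} applies.
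\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:orbits}]
Let $G$ be the automorphism group of $\Omega_\mm$. Finite changes do not affect ranks, so $G$ contains all finitary permutations. Assign to $A\subseteq\Omega$ the quadruple
$$
(\,|A|,\ |\Omega\sm A|,\ r_\mm(A),\ r_\mm(\Omega\sm A)\,).
$$
It is constant on orbits of $G$. Conversely, if $A$ and $B$ have the same quadruple, then there are isomorphisms $A\to B$ and $\Omega\sm A\to\Omega\sm B$; this is trivial for finite sets, and is Proposition \ref{PROP:sameRank} for infinite ones. The union of the two isomorphisms lies in $G$. There are at most $\mm$ quadruples, and at least $\mm$ of them occur since $r_\mm(j_\beta[\Omega])=\beta+1$ for all $\beta<\mm$.
\end{proof}

\section{The proof of Theorem \ref{THM:sections}}

In this section $\Omega=\omega$. We adjoin $\cont$ generators one at a time, each of them exchanging a very thin set with the complement of another. To analyse the resulting words by a ping-pong argument, we need thin sets which the group constructed so far moves off themselves. Section \ref{SEC:reductions} provides the means to find such sets in ZFC, and Section \ref{SEC:step} contains the step of the recursion.

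\subsection{Systems of reductions}\label{SEC:reductions}

Let $\bb$ be the least size of a subset of $\omega^\omega$ which is unbounded under eventual domination. This cardinal is regular and uncountable, and there is an unbounded sequence $(f_\alpha)_{\alpha<\bb}$ of strictly increasing functions which is increasing under eventual domination; see \cite{Bla10}.

Call an infinite set $B$ \emph{$\alpha$-sparse} iff for almost all $x\in B$, the next element of $B$ exceeds $f_\alpha(x)$. Infinite sets almost contained in $B$ inherit this property. If $B$ is $\alpha$-sparse, then $f_\alpha$ is eventually dominated by the function sending $n$ to the second element of $B$ above $n$. Hence a given set is $\alpha$-sparse only for a bounded set of $\alpha<\bb$.

\begin{defn}
A \emph{system} is a set $\T$ of partial injections of $\omega$ with infinite domains, called \emph{reductions}, together with a \emph{level} $\lambda(t)<\bb$ for each $t\in\T$, such that for all $t,t'\in\T$:
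\begin{enumerate}
\item[(S1)] $t(x)<x$ for almost all $x\in\dom t$.
\item[(S2)] $\dom t$ is $\lambda(t)$-sparse.
\item[(S3)] If $t\neq t'$ and $\dom t\cap\dom t'$ is infinite, then $\lambda(t)\neq\lambda(t')$. If in addition $\lambda(t)<\lambda(t')$, then $t'=^*t''t$ for some $t''\in\T$.
\end{enumerate}
\end{defn}

Fix a system $\T$. A \emph{word} is a finite sequence of reductions. It also denotes their composite, the empty word being the identity. A word $u$ \emph{applies} to an infinite set $A$ iff $A\subseteq^*\dom u$. An infinite set is \emph{terminal} iff it is not split by the domain of any word. Infinite subsets of a terminal set are terminal, and the same words apply to them.

\begin{lem}\label{LEM:comparable}
If $u,v$ are words and $\dom u\cap\dom v$ is infinite, then $u=^*sv$ or $v=^*su$ for some word $s$.
\end{lem}
\begin{proof}
We use induction on the sum of the lengths, the case of an empty word being trivial. Let $u=u't$ and $v=v't'$ with $t,t'\in\T$ and, say, $\lambda(t)\leq\lambda(t')$. By (S3), either $t'=t$ or $t'=^*t''t$. In both cases $v=^*v''t$ for a word $v''$ no longer than $v$. The set $\dom u'\cap\dom v''$ almost contains $t[\dom u\cap\dom v]$, so the induction hypothesis applies to $u'$ and $v''$. Composing with $t$ proves the assertion.
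\end{proof}

The argument for the next lemma is familiar from the construction of base trees, compare \cite{BPS80}.

\begin{lem}\label{LEM:terminal}
If $|\T|<\cont$, then every infinite set has a terminal subset.
\end{lem}
\begin{proof}
Suppose $A$ has none. Define infinite sets $A_s$ for $s\in 2^{<\omega}$ by $A_\emptyset=A$, $A_{s0}=A_s\cap E_s$ and $A_{s1}=A_s\sm E_s$, where $E_s$ is the domain of a word and splits $A_s$. For each $z\in2^\omega$, choose an infinite $A_z\subseteq A$ which is almost contained in $A_s$ for all initial segments $s$ of $z$.

There are fewer than $\cont$ words, so the domain $E$ of one word splits both $A_z$ and $A_{z'}$ for some $z\neq z'$. Say $z$ extends $s0$ and $z'$ extends $s1$. Then $E\cap E_s$, $E_s\sm E$ and $E\sm E_s$ are all infinite. This contradicts Lemma \ref{LEM:comparable}.
\end{proof}

\begin{lem}\label{LEM:fewWords}
Let $A$ be infinite. Then fewer than $\bb$ words apply to $A$, and the levels occurring in them are bounded below $\bb$.
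\end{lem}
\begin{proof}
If $t_n\cdots t_1$ applies to $A$, then by (S3), $t_{j+1}$ is the only reduction of its level whose domain almost contains $t_j\cdots t_1[A]$. So such a word is determined by its sequence of levels. For $\alpha<\bb$, the set $U_\alpha$ of words which apply to $A$ and have all levels below $\alpha$ therefore has size less than $\bb$.

Choose $\alpha_0<\alpha_1<\dots<\bb$ such that for $u\in U_{\alpha_n}$, the set $u[A]$ is not $\beta$-sparse for any $\beta\geq\alpha_{n+1}$. Put $\alpha=\sup_n\alpha_n<\bb$. If $u\in U_\alpha$, $t\in\T$ and $tu$ applies to $A$, then $u[A]$ is $\lambda(t)$-sparse by (S2), whence $\lambda(t)<\alpha$. By induction on the length, every word which applies to $A$ lies in $U_\alpha$.
\end{proof}

\begin{defn}
A permutation $w$ is \emph{controlled} by $\T$ iff there is a finite set of pairs of words such that for almost all $x\in\omega$, one of these pairs $(u,v)$ satisfies $u(x)=v(w(x))$, both sides being defined. The pair $(G,\T)$ is \emph{good} iff $G$ is a cofinitary group of permutations controlled by $\T$.
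\end{defn}

\begin{lem}\label{LEM:controlled}
The permutations controlled by $\T$ form a group.
\end{lem}
\begin{proof}
Only closure under products needs an argument. Consider two equations $u(x)=v(y)$ and $u'(y)=v'(z)$. If $\dom v\cap\dom u'$ is finite, then they have only finitely many common solutions. Otherwise Lemma \ref{LEM:comparable} gives $u'=^*sv$ or $v=^*su'$. Then almost all common solutions satisfy $su(x)=v'(z)$ or $u(x)=sv'(z)$, respectively.
\end{proof}

\subsection{Adjoining one permutation}\label{SEC:step}

Part of each new generator will be chosen by the following lemma.

\begin{lem}\label{LEM:avoid}
There is a function $F\in\omega^\omega$ with the following property. Given fewer than $\cont$ pairs $(B,B')$ of subsets of $\omega$, where each $B$ is a moiety, there is a permutation $\sigma$ with $\sigma(n)\leq F(n)$ for all $n$ and $\sigma[B]\neq^*B'$ for all the given pairs.
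\end{lem}
\begin{proof}
Divide $\omega$ into consecutive intervals $I_j$ of prime length at least $2^j$, and set $F(n)=\max I_j+1$ for $n\in I_j$. For $z\in2^\omega$, let $\sigma_z$ rotate each $I_j$ by $\sum_{i<j}z(i)2^i$ steps. Let $\tau_z$ do the same with the intervals $I_j+1$, fixing $0$. If $z\neq z'$, then $\sigma_z\inv\sigma_{z'}$ is a full cycle on almost all $I_j$.

Say that $B$ \emph{cuts} an interval iff it contains some but not all of its points. If $B$ cuts infinitely many $I_j$, then $\sigma_z[B]\neq^*\sigma_{z'}[B]$ for all $z\neq z'$. If the moiety $B$ cuts only finitely many $I_j$, then $\sigma_z[B]=^*B$ for all $z$. In that case $B$ cuts infinitely many $I_j+1$, so that $\tau_z[B]\neq^*\tau_{z'}[B]$ for all $z\neq z'$.

First choose $y\in2^\omega$ with $\tau_y[B]\neq^*B'$ for all pairs of the second kind. Then choose $z$ with $\sigma_z[B]\neq^*\tau_y\inv[B']$ for all pairs of the first kind. Both choices are possible since each pair excludes at most one value. Now $\sigma=\tau_y\sigma_z$ is as required.
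\end{proof}

\begin{prop}\label{PROP:step}
Let $(G,\T)$ be good, and let $\Z$ be a $G$-invariant set of $(k+1)$-sections. Assume that $|G|,|\T|,|\Z|\leq\mu$, where $\aleph_0\leq\mu<\cont$. Let $(X^+_1,\dots,X^+_k)$ and $(X^-_1,\dots,X^-_k)$ be ordered $k$-sections. Then there are a permutation $g$ and a system $\T'$ of size at most $\mu$ extending $\T$ such that, with $G'=\cl{G,g}$:
\begin{enumerate}
\item[(a)] $g[X^+_i]=X^-_i$ for all $i$.
\item[(b)] $(G',\T')$ is good, $g$ has infinite order, and $G'=G*\cl{g}$.
\item[(c)] No element of $G'\sm G$ maps a member of $\Z$ to a member of $\Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Throughout, $\eps$ ranges over the signs $+$ and $-$, and $g^+=g$, $g^-=g\inv$.

\textbf{Step 1: A thin set.} Choose $4k$ pairwise disjoint infinite sets, two inside each $X^\eps_i$, and apply Lemma \ref{LEM:terminal} to one of each two. This gives pairwise disjoint terminal sets $A^\eps_i\subseteq X^\eps_i$, with union $A$, such that all $X^\eps_i\sm A$ are infinite.

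By Lemma \ref{LEM:fewWords}, fewer than $\bb$ words apply to some $A^\eps_i$, and some $\alpha<\bb$ exceeds all levels in these words. Take a strictly increasing $h\in\omega^\omega$ which eventually dominates the inverse of each of these words on its domain. Set $\ell(x)=\min\{y:h(y)\geq x\}$. The function $\ell$ is nondecreasing and unbounded. Since the $A^\eps_i$ are terminal, every word $u$ satisfies
\begin{equation}\label{EQ:words}
\ell(x)\leq u(x)\leq x\quad\text{for almost all }x\in A\cap\dom u.
\end{equation}
As the elements of $G$ are controlled by $\T$, it follows from \eqref{EQ:words} and (S1) that every $w\in G$ satisfies
\begin{equation}\label{EQ:group}
\ell(x)\leq w(x)\quad\text{for almost all }x\in A.
\end{equation}
Passing to infinite subsets of the $A^\eps_i$, we may assume that
\begin{equation}\label{EQ:sparse}
x\leq f_\alpha(x)<\ell(y)\quad\text{for all }x<y\text{ in }A.
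\end{equation}
By \eqref{EQ:sparse}, and by \eqref{EQ:group} applied to $w$ and $w\inv$, almost all $x\in A$ with $w(x)\in A$ are fixed by $w$. Since $G$ is cofinitary, we conclude that
\begin{equation}\label{EQ:wandering}
w[A]\cap A\text{ is finite for all }w\in G\sm\{1\}.
\end{equation}

\textbf{Step 2: The permutation.} Let $\C$ be the set of all classes of members of $\Z$. We are going to choose infinite sets $Q^\eps_i\subseteq A^\eps_i$ and partition each into two infinite sets $D^\eps_i$ and $P^\eps_i$. Denoting the unions over $i$ by $Q^\eps$, $D^\eps$ and $P^\eps$, we require:
\begin{equation}\label{EQ:trace}
\text{if $C\in\C$ and $C\cap Q^\eps$ is infinite, then $C\cap P^\eps$ is infinite.}
\end{equation}
Such a partition exists for any choice of the $Q^\eps_i$. Indeed, there are $\cont$ pairwise almost disjoint subsets of $Q^\eps$ which have infinite intersection with every $Q^\eps_i$. Each infinite $C\cap Q^\eps$ is almost contained in at most one of them, so one of them can serve as $D^\eps$.

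First choose $Q^-_i$ so thin that for every $n$, if $x$ is its $n$-th element, then $\ell(x)$ exceeds the $n$-th element of $X^+_i\sm A$. Fix $D^-$ and $P^-$. Then choose $Q^+_i$ so thin that if $x$ is its $n$-th element, then $\ell(x)$ exceeds both the $n$-th element of $X^-_i\sm A$ and the $F(n)$-th element of $P^-_i$, with $F$ from Lemma \ref{LEM:avoid}. Fix $D^+$ and $P^+$.

Let $g_0:\omega\sm P^+\to\omega\sm P^-$ be the union of the increasing bijections
$$
D^+_i\to X^-_i\sm Q^-\qquad\text{and}\qquad X^+_i\sm Q^+\to D^-_i\qquad(1\leq i\leq k).
$$
Let $\B$ consist of all sets $v\inv[C]$, where $C\in\C$ and $v$ is a finite composite of $g_0$, $g_0\inv$ and elements of $G$. Then $\C\subseteq\B$ and $|\B|\leq\mu$. Identify $P^+_i$ and $P^-_i$ with $\omega$ by their increasing enumerations. Using Lemma \ref{LEM:avoid}, extend $g_0$ by bijections $P^+_i\to P^-_i$ to a permutation $g$ such that
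\begin{equation}\label{EQ:avoid}
g[B\cap P^+_i]\neq^*B'\cap P^-_i\quad\text{whenever $B,B'\in\B$ and $B$ splits $P^+_i$.}
\end{equation}
Then (a) holds. For both signs we have
\begin{equation}\label{EQ:shape}
g^\eps[\omega\sm Q^\eps]=D^{-\eps}\quad\text{and}\quad g^\eps[P^\eps]=P^{-\eps},
\end{equation}
and the thinness of the $Q^\eps_i$ ensures that
\begin{equation}\label{EQ:down}
g(x)<\ell(x)\text{ for }x\in Q^+,\qquad g\inv(x)<\ell(x)\text{ for }x\in D^-.
\end{equation}

\textbf{Step 3: The system.} Let $E$ range over the pairwise disjoint terminal sets $Q^+_i$ and $D^-_i$. Let $g_E$ be the restriction to $E$ of $g$ in the first case and of $g\inv$ in the second. For each word $u$ over $\T$ which applies to $E$, set
$$
t_{E,u}=g_E\,u\inv,
$$
a partial injection with domain $u[E]$. We obtain $\T'$ by adding these maps to $\T$ with level $\alpha$, using for each $E$ only one $u$ from each $=^*$-class. Clearly $|\T'|\leq\mu$. The new maps satisfy (S1) by \eqref{EQ:words} and \eqref{EQ:down}. They satisfy (S2) because $f_\alpha(u(x))\leq f_\alpha(x)<\ell(y)\leq u(y)$ for all sufficiently large $x<y$ in $E$.

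We check (S3). Suppose that $u[E]\cap v[E']$ is infinite. By \eqref{EQ:words} and \eqref{EQ:sparse}, almost all solutions of $u(x)=v(y)$ with $x,y\in A$ have $x=y$. So $E=E'$, and $u$ and $v$ agree infinitely often. Lemma \ref{LEM:comparable} and (S1) now give $u=^*v$. Thus distinct new reductions have almost disjoint domains.

Next suppose that $t\in\T$ and that $\dom t\cap u[E]$ is infinite. Then $tu$ applies to the terminal set $A^\eps_i$ which contains $E$. Hence $\lambda(t)<\alpha$ and $t_{E,u}=^*t_{E,tu}\,t$; by (S1), this also shows that $t_{E,u}\neq t$. So $\T'$ is a system.

Up to finite changes, each $g_E$ belongs to $\T'$. Every $x$ satisfies $x\in Q^+$ or $g(x)\in D^-$, so $g$ is controlled by $\T'$. By Lemma \ref{LEM:controlled}, so are all elements of $G'$.

\textbf{Step 4: Fixed points.} Every element of the abstract free product $G*\mathbb Z$ outside $G$ is represented by a product
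$$
w=w_ng^{\eps_n}\cdots w_1g^{\eps_1}w_0,\qquad n\geq1,\ w_j\in G,
$$
in which $w_j\neq1$ whenever $1\leq j<n$ and $\eps_{j+1}=-\eps_j$. For $1\leq j<n$ we have
\begin{equation}\label{EQ:pingpong}
w_j[Q^{-\eps_j}]\subseteq^*\omega\sm Q^{\eps_{j+1}}.
\end{equation}
This follows from \eqref{EQ:wandering} if $w_j\neq1$, and from $Q^+\cap Q^-=\emptyset$ otherwise.

To prove (b), it remains to show that $w$ has only finitely many fixed points. This is clear if $w$ is conjugate to a nontrivial element of $G$. Otherwise we may assume, after conjugating, that $w$ is cyclically reduced. Then $w_0=1$, and \eqref{EQ:pingpong} also holds for $j=n$, with $\eps_{n+1}=\eps_1$.

Suppose that $w$ has infinitely many fixed points. For a fixed point $x_0$ put $y_j=g^{\eps_j}(x_{j-1})$ and $x_j=w_j(y_j)$ for $1\leq j\leq n$, so that $x_n=x_0$; we read these indices cyclically. All these points depend injectively on $x_0$. We can therefore choose $x_0$ so that they avoid the finitely many exceptions in \eqref{EQ:pingpong}, and those in \eqref{EQ:group} for the $w_j^{\pm1}$.

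If $x_{j-1}\in D^{\eps_j}$ for all $j$, then \eqref{EQ:group} and \eqref{EQ:down} give
$$
\ell(x_j)\leq w_j\inv(x_j)=y_j<\ell(x_{j-1})
$$
for all $j$, which is impossible around a cycle. Otherwise $y_j\in Q^{-\eps_j}$ for some $j$, by \eqref{EQ:shape}. Going around the cycle with \eqref{EQ:pingpong} and \eqref{EQ:shape}, we find that $y_j\in D^{-\eps_j}$ for all $j$. But then
$$
\ell(y_j)\leq w_j(y_j)=g^{-\eps_{j+1}}(y_{j+1})<\ell(y_{j+1})
$$
for all $j$, which is impossible as well.

\textbf{Step 5: Sections.} Suppose that a product $w$ as at the beginning of Step 4 maps $Z\in\Z$ to a member of $\Z$. Since $\Z$ is $G$-invariant, we may assume $w_0=w_n=1$. Write $\eps=\eps_1$. We distinguish two cases.

\emph{Case 1.} Some class $C$ of $Z$ is almost disjoint from $P^\eps$. By \eqref{EQ:trace} it is almost disjoint from $Q^\eps$. Now \eqref{EQ:shape} and \eqref{EQ:pingpong} give $w[C]\subseteq^*D^{-\eps_n}$. As $w[C]\in\C$, this contradicts \eqref{EQ:trace}.

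\emph{Case 2.} All $k+1$ classes of $Z$ have infinite intersection with $P^\eps$. Then some class $C$ splits one of the $k$ sets $P^\eps_i$. Put
$$
v=g_0^{\eps_n}w_{n-1}\cdots g_0^{\eps_2}w_1,
$$
which is the identity if $n=1$. Evaluate $w$ at a point $x\in P^\eps$. By \eqref{EQ:shape} and \eqref{EQ:pingpong}, for almost all such $x$ every factor $g^{\eps_j}$ with $j\geq2$ is applied to a point outside $Q^{\eps_j}$, where it agrees with $g_0^{\eps_j}$. So $w(x)=v(g^\eps(x))$ for almost all $x\in P^\eps$. With $B=v\inv[w[C]]\in\B$ we obtain
$$
g^\eps[C\cap P^\eps_i]=^*B\cap P^{-\eps}_i.
$$
Here $C$ splits $P^\eps_i$, and hence $B$ splits $P^{-\eps}_i$. For either sign $\eps$, this contradicts \eqref{EQ:avoid}, and (c) is proved.
\end{proof}

\subsection{The recursion}

\begin{proof}[Proof of Theorem \ref{THM:sections}]
List all pairs of ordered $k$-sections in a sequence of length $\cont$. We construct an increasing chain of good pairs $(G_\xi,\T_\xi)$, $\xi<\cont$, with $|G_\xi|,|\T_\xi|\leq|\xi|+\aleph_0$, together with $(k+1)$-sections $Z_\xi$. Start with the trivial group and the empty system. At limit stages take unions; the union of a chain of good pairs is good.

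Given $(G_\xi,\T_\xi)$, choose $Z_\xi$ outside the $G_\xi$-orbits of the $Z_\eta$ with $\eta<\xi$. This is possible since these orbits together have fewer than $\cont$ members. Obtain $(G_{\xi+1},\T_{\xi+1})$ from Proposition \ref{PROP:step}, applied to the $\xi$-th pair of ordered $k$-sections and to the union $\Z$ of the $G_\xi$-orbits of the $Z_\eta$ with $\eta\leq\xi$.

The group $G=\bigcup_{\xi<\cont}G_\xi$ is transitive on the ordered $k$-sections by (a), and it is free and cofinitary by (b). Suppose that $w\in G$ maps $Z_\eta$ to $Z_\xi$, where $\eta<\xi$. Then $w\notin G_\xi$, so $w\in G_{\zeta+1}\sm G_\zeta$ for some $\zeta\geq\xi$, contradicting (c). Hence the $Z_\xi$ lie in $\cont$ distinct orbits.
\end{proof}

\section{The proof of Theorem \ref{THM:stoller}}

The theorem follows from Propositions \ref{PROP:backAndForth}, \ref{PROP:PisGroup} and \ref{PROP:PisLargest}.

\subsection{Transitivity}

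\begin{prop}\label{PROP:backAndForth}
Let $H\leq\Sym(\omega)$ be closed and without algebraicity. Then every coset $fH$ contains a permutation which is the union of two increasing partial maps.
\end{prop}
\begin{proof}
We build a chain of finite partial maps $p$, each of which extends to a member of $fH$, starting with the empty map. The extensions of $p$ in $fH$ form a coset of the pointwise stabilizer of $\dom p$ in $H$. So they take infinitely many values at each $x\notin\dom p$, and their inverses take infinitely many values at each $y\notin\ran p$.

At even steps, take the least $x\notin\dom p$ and add a pair $(x,y)$ with $y$ above all of $\ran p$. At odd steps, take the least $y\notin\ran p$ and add a pair $(x,y)$ with $x$ above all of $\dom p$. In both cases we can keep $p$ extendable to a member of $fH$. The union of the chain is a permutation, and it lies in $fH$ because $H$ is closed. The pairs added at even steps form an increasing map, and so do those added at odd steps.
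\end{proof}

\subsection{Maximality}

We use the theorem of Marcus and Tardos \cite{MT04}: for every pattern $\pi$ there is a constant $c$ such that for all $n$, at most $c^n$ elements of $S_n$ fail to contain $\pi$. That pattern avoidance is stable under composition is known, see for instance \cite{BGTT22} in the language of twin-width. We include the short argument.

\begin{prop}\label{PROP:PisGroup}
$\Pa$ is a proper subgroup of $\Sym(\omega)$ which contains $\St$.
\end{prop}
\begin{proof}
Clearly $\Pa$ is closed under inverses. If $g,h\in\Pa$, then for some $c$, each of them contains at most $c^n$ patterns of length $n$. Every pattern of $gh$ is the product of a pattern of $g$ and a pattern of $h$. Since $c^{2n}<n!$ for large $n$, we get $gh\in\Pa$.

A union of $n$ increasing maps does not contain the decreasing pattern of length $n+1$, so $\St\subseteq\Pa$. Placing all finite permutations on consecutive intervals gives a permutation outside $\Pa$.
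\end{proof}

Call a permutation \emph{local} iff it preserves each interval of some partition of $\omega$ into finite intervals. The following fact is well known, see \cite{BS06}.

\begin{lem}\label{LEM:local}
Every $g\in\Sym(\omega)$ is a product of two local permutations.
\end{lem}
\begin{proof}
Choose $0=n_0<n_1<\cdots$ such that $g$ and $g\inv$ map $[0,n_i)$ into $[0,n_{i+1})$. For odd $i$, the sets $\{x<n_i:g(x)\geq n_i\}$ and $\{x\geq n_i:g(x)<n_i\}$ have equal size and lie in $[n_{i-1},n_{i+1})$. Let $\tau$ exchange these two sets for every odd $i$ and fix all other points. Then $\tau$ is local. So is $g\tau$, as it preserves $[0,n_i)$ for all odd $i$.
\end{proof}

As in the maximality proofs of \cite{Pin05}, we now compose an arbitrary element outside the class with members of the class until it acts as prescribed on a large set.

\begin{prop}\label{PROP:PisLargest}
If $h\in\Sym(\omega)\sm\Pa$, then $\cl{\St,h}=\Sym(\omega)$.
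\end{prop}
\begin{proof}
Put $G=\cl{\St,h}$, and let $E$ be the set of even numbers. The permutation $h$ contains arbitrarily many disjoint copies of each pattern. Hence it contains each pattern with positions and values above any given bound.

Let $\sigma$ be local. Choose copies in $h$ of the patterns of $\sigma$ on its intervals, one after the other, leaving gaps in both positions and values. This gives a moiety $A$ such that $h[A]$ is a moiety and $h$ sends the $n$-th element of $A$ to the $\sigma(n)$-th element of $h[A]$. Take $a,b\in\St$ which map $E$ increasingly onto $A$ and $h[A]$ increasingly onto $E$, respectively, and which are increasing on the complements. Then $bha(2n)=2\sigma(n)$ for all $n$. By Lemma \ref{LEM:local}, the setwise stabilizer of $E$ in $G$ induces all of $\Sym(E)$.

It follows that the elements of $G$ with support in $E$ form a normal subgroup of $\Sym(E)$. This subgroup contains the element of $\St$ which exchanges $4n$ and $4n+2$ for all $n$. By the theorem of Schreier and Ulam \cite{SU33}, every proper normal subgroup of $\Sym(E)$ consists of finitary permutations. So $G$ contains every permutation with support in $E$. Conjugating by $\St$, we see that $G$ contains every permutation with support in a moiety.

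A local permutation is the product of two such permutations, one acting on its even-numbered intervals and the other on its odd-numbered ones. Lemma \ref{LEM:local} now gives $G=\Sym(\omega)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPS80} B.~Balcar, J.~Pelant and P.~Simon, \emph{The space of ultrafilters on $N$ covered by nowhere dense sets}, Fund. Math. \textbf{110} (1980), 11--24.

\bibitem{BS06} G.~M. Bergman and S.~Shelah, \emph{Closed subgroups of the infinite symmetric group}, Algebra Universalis \textbf{55} (2006), 137--173.

\bibitem{Bla10} A.~Blass, \emph{Combinatorial cardinal characteristics of the continuum}, Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{BGTT22} \'E.~Bonnet, C.~Geniet, R.~Tessera and S.~Thomass\'e, \emph{Twin-width VII: groups}, arXiv:2204.12330.

\bibitem{CS25} S.~M. Corson and S.~Shelah, \emph{A permutation group acting transitively on certain collections of models}, arXiv:2503.12997.

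\bibitem{Hei02} L.~Heindorf, \emph{The maximal clones on countable sets that include all permutations}, Algebra Universalis \textbf{48} (2002), 209--222.

\bibitem{Kou} E.~I. Khukhro and V.~D. Mazurov (eds.), \emph{Unsolved problems in group theory. The Kourovka Notebook}, arXiv:1401.0300.

\bibitem{MT04} A.~Marcus and G.~Tardos, \emph{Excluded permutation matrices and the Stanley--Wilf conjecture}, J. Combin. Theory Ser. A \textbf{107} (2004), 153--160.

\bibitem{Pin05} M.~Pinsker, \emph{Maximal clones on uncountable sets that include all permutations}, Algebra Universalis \textbf{54} (2005), 129--148.

\bibitem{SU33} J.~Schreier and S.~Ulam, \emph{\"Uber die Permutationsgruppe der nat\"urlichen Zahlenfolge}, Studia Math. \textbf{4} (1933), 134--141.

\bibitem{ST88} S.~Shelah and S.~Thomas, \emph{Implausible subgroups of infinite symmetric groups}, Bull. London Math. Soc. \textbf{20} (1988), 313--318.

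\bibitem{Sto63} G.~Stoller, \emph{Example of a proper subgroup of $S_\infty$ which has a set-transitivity property}, Bull. Amer. Math. Soc. \textbf{69} (1963), 220--221.

\end{thebibliography}

\end{document}
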